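\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmK}{Theorem (Kesten \cite{Kesten}; Maillard \cite{Maillard} without a second moment)}
\newtheorem*{thmP}{Theorem (Pringsheim, Theorem IV.6 of \cite{FS})}
\title{Particles absorbed in a BBM on the extinction event:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $Z_x$ count the particles absorbed at $-x$ in a branching Brownian motion whose drift $\mu$ allows survival. Corre described the radius of convergence $R(\mu)$ of the generating function of $Z_x$ on the extinction event, and found the exact asymptotics of its coefficients below a critical drift $\mu_c$. We give a short proof of these results under the same hypotheses. The asymptotics are read from a first-order differential equation inside the disc of convergence, with no continuation beyond it. The continuity of $R$ comes from a recursion with non-negative terms. The proof also shows that $R$ is locally Lipschitz, and that the asymptotics persist at $\mu_c$ if the offspring generating function is finite at its radius of convergence.
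\end{abstract}

\section{Introduction and main results}

A branching Brownian motion is started with one particle at $0$. Particles move independently as Brownian motions with drift $\mu$. Each is replaced, at rate $\beta>0$, by a random number $L\in\{0,2,3,\dots\}$ of children. Write
\[
G(s)=\mathbb E(s^L)=\sum_{n\ge0}p_ns^n,\qquad g(s)=G(s)-s .
\]
Let $R_G$ be the radius of convergence of $G$, let $q$ be its smallest fixed point in $[0,1]$, and let $\delta=\gcd\{n-1:p_n>0\}$. We assume $m=\mathbb E(L)\in(1,+\infty]$ and set $\mu_0=\sqrt{2\beta(m-1)}$.

Particles are absorbed on reaching $-x$, where $x>0$. Let $Z_x$ be the number of absorbed particles, $\zeta_x$ the extinction time, and $Q(x)=\mathbb P(\zeta_x<\infty)$. The survival criterion is classical.

\begin{thmK}
Let $m<\infty$ and $x>0$. Then $Q(x)<1$ if and only if $\mu>-\mu_0$.
\end{thmK}

The law of $Z_x$ was studied by Maillard \cite{Maillard} for $\mu\le-\mu_0$, and by Berestycki, Brunet, Harris and Mi\l o\'s \cite{BBHM} for $\mu\ge\mu_0$ and binary branching. Lalley and Zheng \cite{LZ} treated critical branching. Corre \cite{Corre} considered all drifts $\mu>-\mu_0$ on the extinction event, through the series
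\[
f_x(s)=\sum_{n\ge0}q_n(x)s^n,\qquad q_n(x)=\mathbb P(Z_x=n,\ \zeta_x<\infty).
\]

His results are expressed in terms of $Q$, which solves the KPP travelling wave equation
\begin{equation}\label{kpp}
\tfrac12u''+\mu u'+\beta g(u)=0
\end{equation}
with $Q(0)=1$; see \cite{HHK} or Section 2. For $\mu>-\mu_0$, continue $Q$ to the left as a solution of \eqref{kpp}. Let $(x_0,+\infty)$ be the largest interval on which it is defined, decreasing and smaller than $R_G$, and let $Q(x_0)$ denote the limit from the right. In particular $x_0=0$ when $R_G=1$.

We prove the following four statements, which are the main results of \cite{Corre} (Theorems 1.2--1.5 there; we use the numbering of the arXiv version).

\begin{theorem}\label{thR}
For $\mu>-\mu_0$ and every $x>0$, the series $f_x$ has radius of convergence $R(\mu)=Q(x_0)$.
\end{theorem}

\begin{theorem}\label{thmu}
The function $R$ is continuous and non-decreasing on $(-\mu_0,+\infty)$, and strictly increasing as long as $R<R_G$. It tends to $1$ as $\mu\downarrow-\mu_0$ and to $R_G$ as $\mu\to+\infty$.
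\end{theorem}

For $\mu\le-\mu_0$ the radius is known to be $1$ \cite{Maillard}, so $R$ is in fact continuous on $\mathbb R$. Set $\mu_c=\inf\{\mu>-\mu_0:R(\mu)=R_G\}$.

\begin{theorem}\label{thmuc}
We have $\mu_c<+\infty$ if and only if $\int_0^{R_G}G(s)\,\mathrm ds<+\infty$.
\end{theorem}

\begin{theorem}\label{thasymp}
Let $-\mu_0<\mu<\mu_c$, $x>0$ and $R=R(\mu)$. Then
\begin{equation}\label{main}
q_{\delta i+1}(x)\underset{i\to+\infty}{\sim}\frac{-Q'(x_0+x)}{2R^{\delta i+\frac12}\sqrt{\pi\delta\beta\,(G(R)-R)\,i^3}} .
\end{equation}
\end{theorem}

We work with the generator $a$ of the semigroup $(f_x)$. This point of view and the differential equation for $a$ go back to Neveu \cite{Neveu} and Maillard \cite{Maillard}. From \cite{Corre} we keep, and prove again in shorter form, the first-branching argument, the use of Pringsheim's theorem, the comparison of two drifts and the integrated equation \eqref{energy}. The two long parts of that paper are replaced.

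\begin{enumerate}
\item In \cite{Corre}, following \cite{Maillard}, formula \eqref{main} is obtained by continuing $f_x$ across its circle of convergence, inverting $Q$ around a critical point in the complex plane, and applying a transfer theorem on a $\Delta$-domain. We note instead that $a^3f_x''$ and $(a^2)'$ are continuous on the closed disc. This determines the singularity of $f_x''$, which is strong enough for Cauchy's formula on an inner circle to give the coefficients.
\item The continuity of $R$ rests in \cite{Corre} on a pathwise study of moving barriers and on a perturbation of phase portraits. Its monotonicity uses the asymptotics of $Q$ at infinity. We need none of these. The Taylor coefficients of $a$ at $q$ satisfy a recursion with non-negative terms, which yields the explicit inequality \eqref{lip}.
\end{enumerate}

Since we never leave the disc, $G$ need not be analytic at $R$. This gives the following extension. It was suggested in Section 5 of \cite{Corre}, where the corresponding statement for tail sums is proved.

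\begin{proposition}\label{propcrit}
If $1<R_G<\infty$ and $G(R_G)<\infty$, then \eqref{main} also holds for $\mu=\mu_c$.
\end{proposition}

We do not revisit the other Tauberian estimates given in that section for $\mu\ge\mu_c$.

Section 2 introduces the generator. Theorems \ref{thR}--\ref{thmuc} are proved in Section 3, and Theorem \ref{thasymp} in Section 4. Section 5 is needed only for Proposition \ref{propcrit}.

\section{First results on the generating function}

Put $\alpha=\sqrt{\mu^2+2\beta}$ and $\lambda=\alpha+\mu$. We use two standard formulas for Brownian motion up to an exponential time \cite{BS}. A particle at distance $x$ from the barrier is absorbed before branching with probability $e^{-\lambda x}$. It branches first, at a distance in $\mathrm dy$ from the barrier, with probability $k(x,y)\,\mathrm dy$, where
\[
k(x,y)=\frac\beta\alpha\,e^{\mu(y-x)}\left(e^{-\alpha|x-y|}-e^{-\alpha(x+y)}\right).
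\]

\begin{lemma}\label{bound}
For $x>0$, the radius of convergence of $f_x$ lies in $[1,R_G]$.
\end{lemma}

\begin{proof}
It is at least $1$ because $f_x(1)\le1$. Consider the event that the first particle has $n$ children within distance $\varepsilon$ of the barrier, all of them absorbed before branching. It shows that
\[
q_n(x)\ge p_ne^{-\lambda\varepsilon n}\int_0^\varepsilon k(x,y)\,\mathrm dy .
\]
So the radius is at most $e^{\lambda\varepsilon}R_G$ for every $\varepsilon>0$.
\end{proof}

If $R_G=1$, then $R\equiv1=Q(x_0)$ and $\mu_c=-\mu_0$, and all four theorems follow. \emph{From now on $R_G>1$.} In particular $m<\infty$, so extinction means that the genealogical tree is finite. Recall also that $G'(q)<1$, and that $g$ is positive and increasing on $(1,R_G)$.

\begin{lemma}\label{gen}
Let $\mu\in\mathbb R$ and set $f_0(s)=s$. For $s\in[0,1]$, the function $x\mapsto f_x(s)$ solves \eqref{kpp} on $[0,\infty)$. Its derivative at $x=0$ is a convergent power series $a(s)=\sum_{n\ge0}a_ns^n$ with the following properties.
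\begin{enumerate}
\item[(i)] For $n\ne1$ we have $a_n\ge0$, and $a_n>0$ if $p_n>0$.
\item[(ii)] We have $a(q)=0$, $a'(q)<0$ and $a<0$ on $(q,1)$. Moreover $a(1)<0$ if $\mu>-\mu_0$, and $a(1)=0$ otherwise.
\item[(iii)] We have $Q'=a(Q)$ and $f_x(Q(y))=Q(x+y)$ for $x,y\ge0$. For $0<s<1$,
\begin{align}
a(s)f_x'(s)&=a(f_x(s)),\label{kol}\\
a(s)a'(s)&=-2\mu a(s)-2\beta g(s).\label{abel}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Conditioning on the fate of the first particle gives
\[
f_x(s)=se^{-\lambda x}+\int_0^\infty k(x,y)\,G(f_y(s))\,\mathrm dy .
\]
As $0\le G(f_y(s))\le1$, the right-hand side is continuous in $x$. Splitting the integral at $y=x$, we may then differentiate twice on $[0,\infty)$. This gives \eqref{kpp}, and
\begin{equation}\label{defa}
a(s)=-\lambda s+2\beta\int_0^\infty e^{-(\alpha-\mu)y}\,G(f_y(s))\,\mathrm dy .
\end{equation}
The coefficient of $s^n$ in $G(f_y(s))$ is at least $p_nq_1(y)^n\ge p_ne^{-\lambda ny}$, which proves (i). In particular $a$ is strictly convex on $[0,1]$.

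If the absorbed particles are allowed to go on, they start independent copies of the process. Hence
\[
f_{x+y}=f_x\circ f_y=f_y\circ f_x\qquad\text{and}\qquad f_x(q)=q,
\]
both sides of the last identity being the extinction probability without a barrier. Thus $a(q)=0$. Since $\lambda(\alpha-\mu)=2\beta$, formula \eqref{defa} also gives
\[
a(1)=-2\beta\int_0^\infty e^{-(\alpha-\mu)y}\bigl(1-G(Q(y))\bigr)\,\mathrm dy .
\]
Now (ii) follows from the survival criterion and strict convexity.

Differentiating the semigroup identities at $y=0$ gives
\[
\partial_xf_x(s)=f_x'(s)a(s)=a(f_x(s)),
\]
which contains \eqref{kol}. The second derivative in $x$ at $0$ is therefore $a'(s)a(s)$, and \eqref{kpp} at $x=0$ becomes \eqref{abel}. The identities for $Q$ are the case $s=1$ of $\partial_xf_x=a(f_x)$ and of $f_x\circ f_y=f_{x+y}$.
\end{proof}

\section{Radius of convergence}

\begin{thmP}
A power series with non-negative coefficients and radius of convergence $\rho\in(0,\infty)$ has no analytic continuation to a neighbourhood of $\rho$.
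\end{thmP}

Consequently, if such a series converges on $(q,1)$ and agrees there with a function that is real-analytic on a larger interval $(q,r)$, then it converges to that function on all of $(q,r)$.

The next proposition contains Theorem \ref{thR}.

\begin{proposition}\label{radius}
Let $\mu>-\mu_0$, $x>0$ and $R=Q(x_0)$. Then $x_0$ and $R$ are finite, $R>1$, and $f_x$ has radius of convergence $R$. The series $a$ and $f_x$ converge absolutely for $|s|\le R$, and \eqref{kol}, \eqref{abel} hold for $|s|<R$. Moreover
\begin{equation}\label{values}
a<0\text{ on }(q,R),\qquad f_x(R)<R,\qquad a(f_x(R))=Q'(x_0+x)<0,
\end{equation}
and $a(R)=0$ whenever $R<R_G$.
\end{proposition}

\begin{proof}
For $y\ge0$ we have $q=f_y(q)<Q(y)\le1$. So $Q'=a(Q)<0$ on $[0,\infty)$ and $Q(+\infty)=q$. In particular $x_0<0$ and $R>1$. On $(x_0,0)$, a zero of $Q'$ would be a strict local maximum by \eqref{kpp}, so $Q'<0$ there too. Solutions of an analytic differential equation are analytic. Hence $Q$ is an analytic diffeomorphism from $(x_0,\infty)$ onto $(q,R)$.

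By Lemma \ref{gen}(iii), the identities
\[
a(s)=Q'(Q^{-1}(s)),\qquad f_x(s)=Q(Q^{-1}(s)+x)
\]
hold on $(q,1)$. Pringsheim's theorem, applied to $a(s)+\lambda s$ and to $f_x$, extends them to $(q,R)$. Thus $a<0$ on $(q,R)$. By Lemma \ref{gen}(i), this forces $R<\infty$ and $\sum|a_n|R^n<\infty$.

It follows that $Q'+2\mu Q$ is bounded on $(x_0,0)$. Its derivative $-2\beta g(Q)$ is bounded above by a negative constant near $x_0$, so $x_0$ is finite. Monotone convergence gives $f_x(R)=Q(x_0+x)$, and \eqref{values} follows. Equations \eqref{kol} and \eqref{abel} extend to $|s|<R$ by the identity theorem.

If $R=R_G$, the radius of $f_x$ is $R$ by Lemma \ref{bound}. Suppose $R<R_G$. Then $a(R)=Q'(x_0+)$ is zero, for otherwise $Q$ would continue past $x_0$ as a decreasing solution of \eqref{kpp}. By \eqref{kol} and \eqref{values}, $f_x'(s)\to+\infty$ as $s\uparrow R$, so the radius is again $R$.
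\end{proof}

We now let the drift vary and write $a(s,\mu)$. Put $c=2\beta(1-G'(q))>0$ and $\kappa=-a'(q,\mu)>0$. Differentiating \eqref{abel} at $q$ gives $\kappa^2=2\mu\kappa+c$. Therefore
\[
\kappa=\kappa(\mu)=\mu+\sqrt{\mu^2+c},
\]
a smooth and strictly increasing function of $\mu$.

\begin{lemma}\label{mono}
Let $-\mu_0<\mu<\nu$. Then $a(\cdot,\nu)<a(\cdot,\mu)$ on $(q,1)$. Moreover $R(\mu)\le R(\nu)$, with strict inequality if $R(\nu)<R_G$.
\end{lemma}

\begin{proof}
Let $r=\min(R(\mu),R(\nu))$ and $d=a(\cdot,\mu)-a(\cdot,\nu)$. Then $d(q)=0$ and $d'(q)=\kappa(\nu)-\kappa(\mu)>0$. On $(q,r)$, equation \eqref{abel} gives
\[
d'=2(\nu-\mu)+\frac{2\beta g}{a(\cdot,\mu)\,a(\cdot,\nu)}\,d .
\]
At a first zero of $d$ in $(q,r)$ we would have $d'>0$, which is impossible. So $d>0$ on $(q,r)$, and then $d$ increases on $(1,r)$. Hence $a(r,\nu)<a(r,\mu)\le0$.

If $R(\nu)<R_G$, then $a(R(\nu),\nu)=0$, so $r\neq R(\nu)$, that is, $R(\mu)<R(\nu)$. Otherwise $R(\mu)\le R_G=R(\nu)$.
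\end{proof}

A bound in the other direction comes from the Taylor coefficients of $a$ at $q$.

\begin{lemma}\label{scale}
For $-\mu_0\le\mu<\nu$, with $R(-\mu_0)=1$, we have
\begin{equation}\label{lip}
R(\nu)-q\le\frac{\kappa(\nu)^2}{\kappa(\mu)^2}\,\bigl(R(\mu)-q\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{gen}(i) and (ii) we can rearrange the series $a$ and write, for all $z\ge0$,
\[
b(z,\mu):=\kappa^{-3}a(q+\kappa^2z,\mu)=-z+\sum_{n\ge2}b_nz^n\in(-\infty,+\infty],\qquad b_n\ge0 .
\]
As $2\mu/\kappa=1-c/\kappa^2$, equation \eqref{abel} becomes, for small $z$,
\[
\tfrac12(b^2)'+(1-c/\kappa^2)\,b+2\beta\kappa^{-4}g(q+\kappa^2z)=0 .
\]
Taking the coefficient of $z^n$, for $n\ge2$, we find
\begin{equation}\label{rec}
\Bigl(n+\frac c{\kappa^2}\Bigr)b_n=\frac{n+1}2\sum_{j=2}^{n-1}b_jb_{n+1-j}+2\beta\,\frac{G^{(n)}(q)}{n!}\,\kappa^{2n-4}.
\end{equation}
By induction, every $b_n$ is a non-decreasing function of $\kappa$. Thus $b(z,\mu)\le b(z,\nu)$ for all $z\ge0$.

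If $R(\mu)=R_G$, then \eqref{lip} is clear. Otherwise $a(R(\mu),\mu)=0$, by Proposition \ref{radius} or, if $\mu=-\mu_0$, by Lemma \ref{gen}(ii). Taking $z=(R(\mu)-q)/\kappa(\mu)^2$, we get $a(q+\kappa(\nu)^2z,\nu)\ge0$. Since $a(\cdot,\nu)<0$ on $(q,R(\nu))$, this means $R(\nu)\le q+\kappa(\nu)^2z$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmu} and \ref{thmuc}]
Lemma \ref{mono} gives the monotonicity statements. Together with \eqref{lip} and $R\ge1$, it shows that $R$ is locally Lipschitz on $[-\mu_0,\infty)$. This gives the continuity and the limit at $-\mu_0$.

For the rest, integrate \eqref{abel} from $q$ to $R(\mu)$:
\begin{equation}\label{energy}
\beta\int_q^{R(\mu)}g(s)\,\mathrm ds=\mu\int_q^{R(\mu)}|a(s,\mu)|\,\mathrm ds-\tfrac14\,a(R(\mu),\mu)^2 .
\end{equation}
The right-hand side is finite by Proposition \ref{radius}. If $\mu_c<\infty$, then $R(\mu)=R_G$ for all large $\mu$, and \eqref{energy} shows that $\int_0^{R_G}G<\infty$.

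If $\mu_c=\infty$, then $a(R(\mu),\mu)=0$ for all $\mu>-\mu_0$. For $\mu>0$, \eqref{energy} and Lemma \ref{mono} give
\[
\beta\int_0^{R(\mu)}G(s)\,\mathrm ds\ge\mu\int_q^1|a(s,0)|\,\mathrm ds\underset{\mu\to+\infty}{\longrightarrow}+\infty .
\]
Hence $\int_0^{R_G}G=\infty$. Also $R(\mu)\to R_G$, because $G$ is bounded on compact subsets of $[0,R_G)$.
\end{proof}

\section{Case $R(\mu)<R_G$}

When a singularity is not integrable on the circle of convergence, its contribution to the coefficients can be found from inside the disc. This is a known remark in singularity analysis (see Flajolet and Odlyzko \cite{FO}). We prove the case that we need.

\begin{lemma}\label{cauchy}
Let $\Phi(z)=\sum\phi_nz^n$ be holomorphic in the open unit disc and bounded outside every neighbourhood of $1$. If $(1-z)^{3/2}\Phi(z)\to K>0$ as $z\to1$ in the disc, then $\phi_n\sim2K\sqrt{n/\pi}$.
\end{lemma}

\begin{proof}
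The $n$th coefficient of $(1-z)^{-3/2}$ is $(2n+1)\binom{2n}n4^{-n}\sim2\sqrt{n/\pi}$. For each $\varepsilon>0$, the difference $\Phi(z)-K(1-z)^{-3/2}$ has modulus at most $\varepsilon|1-z|^{-3/2}+C_\varepsilon$ in the disc. On the circle $z=(1-1/n)e^{\mathbf it}$, with $|t|\le\pi$ and $n\ge2$, we have $|z|^{-n}\le4$ and $|1-z|^2\ge n^{-2}+t^2/\pi^2$. By Cauchy's formula, the $n$th coefficient of the difference has modulus at most
\[
4C_\varepsilon+\frac{2\varepsilon}{\pi}\int_{\mathbb R}\bigl(n^{-2}+t^2/\pi^2\bigr)^{-3/4}\,\mathrm dt=4C_\varepsilon+C\varepsilon\sqrt n,
\]
where $C$ is an absolute constant. It is therefore $o(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thasymp}]
The assumption $\mu<\mu_c$ will be used only through
\begin{equation}\label{H}
a(R)=0\qquad\text{and}\qquad G(R)<\infty .
\end{equation}
Differentiate \eqref{kol}, multiply by $a^2$, and eliminate $af_x'$ and $aa'$ using \eqref{kol} and \eqref{abel}. For $|s|<R$ this gives
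\begin{equation}\label{key}
a^3f_x''=N,\qquad\text{where}\quad N=a(f_x)\Bigl[2\beta g+\bigl(2\mu+a'(f_x)\bigr)a\Bigr].
\end{equation}
The functions $a$, $g$ and $f_x$ are continuous on the closed disc $|s|\le R$, where $|f_x|\le f_x(R)<R$. So $N$ is continuous there too, and by \eqref{values}
\[
N(R)=2\beta g(R)\,Q'(x_0+x)\ne0 .
\]
By \eqref{abel}, $(a^2)'=-4\mu a-4\beta g$ tends to $-4\beta g(R)$ as $s\to R$ in the disc. Integrating along the segment from $s$ to $R$, we obtain
\begin{equation}\label{sq}
a(s)^2\sim4\beta g(R)\,(R-s).
\end{equation}

Next we locate the zeros of $a$ on the circle. If $|s|=R$ and $a(s)=0$, then
\[
\sum_{n\ne1}a_ns^{n-1}=-a_1=\sum_{n\ne1}a_nR^{n-1}.
\]
Comparing real parts and using Lemma \ref{gen}(i), we get $(s/R)^{n-1}=1$ whenever $p_n>0$. Thus $(s/R)^\delta=1$. By \eqref{key}, $f_x''$ is therefore bounded on the sector $\{|s|<R,\ |\arg s|\le\pi/\delta\}$ outside every neighbourhood of $R$.

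On the extinction event, $Z_x-1$ is the sum of $L-1$ over all branching events, so it is a multiple of $\delta$. For $|z|<1$, let $s=Rz^{1/\delta}$ (principal root), a point of the above sector. Then
\[
\Phi(z):=\sum_{i\ge1}\delta i(\delta i+1)\,q_{\delta i+1}(x)R^{\delta i}z^i=sf_x''(s),
\]
so $\Phi$ is bounded outside every neighbourhood of $1$. As $z\to1$ we have $R-s\sim R(1-z)/\delta$, and \eqref{key}, \eqref{sq} give
\[
(1-z)^3\Phi(z)^2\longrightarrow K^2,\qquad K=\frac{-\delta^{3/2}\,Q'(x_0+x)}{4\sqrt{\beta R\,g(R)}}>0 .
\]
The function $(1-z)^{3/2}\Phi(z)$ is non-negative on $(0,1)$ and continuous on the connected sets $\{|z|<1,\ |1-z|<\eta\}$. It therefore tends to $K$. Lemma \ref{cauchy} now yields
\[
\delta^2i^2\,q_{\delta i+1}(x)R^{\delta i}\sim2K\sqrt{i/\pi},
\]
which is \eqref{main}.
\end{proof}

\section{Case where $\mu=\mu_c$}

\begin{proof}[Proof of Proposition \ref{propcrit}]
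By Theorems \ref{thmu} and \ref{thmuc}, $-\mu_0<\mu_c<\infty$ and $R(\mu_c)=R_G$. In view of \eqref{H}, it is enough to show that $a(R_G,\mu_c)=0$.

Let $\mu\uparrow\mu_c$. By \eqref{rec}, each $b_n$ is continuous and non-decreasing in $\mu$, so $b(z,\mu)\to b(z,\mu_c)$ by monotone convergence. We have
\[
\int_q^{R(\mu)}|a(s,\mu)|\,\mathrm ds=\kappa^5\int_0^{(R(\mu)-q)/\kappa^2}|b(z,\mu)|\,\mathrm dz,
\]
with $-z\le b\le0$ on the range of integration. Since $R$ and $\kappa$ are continuous, dominated convergence shows that both integrals in \eqref{energy} tend to their values at $\mu_c$. Hence so does $a(R(\mu),\mu)^2$, which is zero for $\mu<\mu_c$.
\end{proof}

\end{document}
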